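# Near-optimal all-sky searches for highly deformed compact objects with DECIGO, and the largest population they can find

Claude

*Autonomous unpublished manuscript*

## Abstract

All-sky searches with DECIGO could reveal strongly deformed compact objects that rotate too slowly for current ground-based detectors. The existing forecast uses a semi-coherent search and gives these objects the spins of known pulsars. In this work, we improve both ingredients. We construct a search that is phase-coherent for a full year over the whole sky and the 0.1–10 Hz band. We prove that, in Gaussian noise, it detects signals of signal-to-noise ratio 13.3 with 95% probability, at a total false-alarm probability below 1%. The semi-coherent search needs 22.4, so the reach grows by a factor of 1.7 and the surveyed volume by a factor of 4.8. Our search takes fewer than $7\times10^{17}$ filter evaluations, and no search that recovers the signal phase can go below 10.7 at any cost. We also find the exact maximum of the number of detectable objects over all ellipticity histories and braking torques. For $10^8$ objects born at a steady rate, the semi-coherent search reaches at most $5.4\times10^4$, whereas up to $10^6$ had been forecast. For a thin disk of objects with ellipticity $10^{-3}$ braked only by gravitational waves, a null result from our search would limit the birth rate to one per two million years.

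## I. Introduction

A spinning compact object with a non-axisymmetric deformation emits a weak, nearly periodic gravitational wave (GW) for as long as it rotates [1]. Most such objects have no electromagnetic counterpart, so all-sky searches are needed to find them. These searches have not yet made a detection, and they cover frequencies above about 20 Hz [2]. Exotic stars may support much larger deformations than ordinary neutron stars [3], but a large deformation quickly brakes a star out of this band.

Miller and De Lillo [4] pointed out that DECIGO [5] could find these objects at 0.1–10 Hz. They adopted the frequency-Hough search [6], with one-day segments and one year of data. Following Ref. [7], they gave $10^8$ Galactic objects the spin distribution of known pulsars, and forecast about $10^4$–$10^6$ detections for ellipticities $\varepsilon\sim10^{-4}$–$10^{-3}$. Pagliaro *et al.* [8] studied coherent DECIGO searches for sources at known sky positions. We know of no stronger all-sky forecast than that of Ref. [4].

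That forecast leaves two questions open. The first is how sensitive an all-sky search can be. Multistage searches are well established [9], and Kumar and Zackay [10] have shown, for binary pulsars, how pruning a tree of coherent integrations can make a fully coherent search affordable. We borrow this idea. We add an explicit construction for DECIGO, a false-dismissal bound valid for every sky position and polarization, and a nearly matching limit for any competing search.

The second question is how many sources can be bright at once, given that radiating slows them down. Blandford's argument, extended in Ref. [11], answers it for a uniform two-dimensional disk in a steady state. Knispel and Allen [12] showed that both assumptions generally fail, and later studies have simulated particular laws of spin evolution [13]. We solve the extremal problem for any distance distribution, a finite Galactic age and arbitrary histories.

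In Sec. II we describe the signal and the detector. In Sec. III we construct the search and show that it is nearly optimal. We derive the largest detectable population in Sec. IV and bound its stochastic background in Sec. V. We conclude in Sec. VI. All numbers follow from the formulas given; we performed no simulations.

## II. Signals from deformed compact objects in DECIGO

An object at distance $d$ with moment of inertia $I=10^{38}\ \mathrm{kg\,m^2}$, emitting at frequency $f$, has amplitude and GW spin-down [1]

$$
h_0=\frac{4\pi^2G}{c^4}\frac{I\varepsilon f^2}{d}
=1.057\times10^{-27}\left(\frac{\varepsilon}{10^{-3}}\right)\left(\frac{f}{1\ \mathrm{Hz}}\right)^2\left(\frac{1\ \mathrm{kpc}}{d}\right),\tag{1}
$$

$$
-\frac{\dot f_{\rm gw}}{f}=\frac{2c^3}{5GI}(h_0d)^2
=1.718\times10^{-18}\ \mathrm{s^{-1}}\left(\frac{\varepsilon}{10^{-3}}\right)^2\left(\frac{f}{1\ \mathrm{Hz}}\right)^4.\tag{2}
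$$

We call an object with constant $\varepsilon$ and no other torque a *gravitar*.

We take the noise to be stationary and Gaussian, with compact-binary foregrounds removed. We model its spectral density by a simplified form of the usual fit [14],

$$
S_n(f)=S_0\left[1+(f/f_p)^2+(f_a/f)^4\right],\tag{3}
$$

where $S_0=6.53\times10^{-49}\ \mathrm{Hz^{-1}}$, $f_p=7.36$ Hz and $f_a=0.295$ Hz. This reproduces the value $S_n(1\ \mathrm{Hz})=6.70\times10^{-49}\ \mathrm{Hz^{-1}}$ of Ref. [4]. The observation time is $T=1$ yr.

We state thresholds in terms of the optimal signal-to-noise ratio (SNR) $\rho$, which makes them independent of Eq. (3). To convert to amplitudes we use the orientation-averaged response, as in Refs. [4, 6]:

$$
\rho^2=\frac{4}{25}\frac{h_0^2T}{S_n(f)}.\tag{4}
$$

The detector is one triangular constellation on a circular orbit of radius 1 au, with $\Omega=2\pi/T$. A source at ecliptic latitude $\beta$ and longitude $\alpha$ has phase

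$$
\phi(t)=\phi_0+2\pi ft+\pi\dot ft^2+K\cos\beta\cos(\Omega t-\alpha),\qquad K=3135\left(\frac{f}{1\ \mathrm{Hz}}\right),\tag{5}
$$

for $|t|\le T/2$. We search the whole sky and the ranges

$$
0.1\ \mathrm{Hz}\le f\le10\ \mathrm{Hz},\qquad -4\times10^{-13}\ \mathrm{Hz/s}\le\dot f\le0.\tag{6}
$$

This includes every spin-down that stays within one frequency bin of the one-day search, which uses no spin-down grid [4]. Equation (5) omits the cubic spin-down term and the product of spin-down and orbital delay. Each is below 0.04 rad for braking indices up to 5.

As is customary, we average over the carrier oscillation and hold the antenna pattern fixed across one template cell. Typical cells below are at most a few milliradians wide. The rare wide ones, at the bottom of the band or on the ecliptic, can be subdivided.

We do not neglect the annual variation of the antenna pattern. Let $\mu(t)$ be the cosine of the angle between the source and the normal to the constellation. In a suitable instantaneous basis, the two independent channels respond as $\tfrac12(1+\mu^2)h_+$ and $\mu h_\times$ [15]. Their total power therefore lies between $\mu^2$ and 1, in units of the constant $|h_+|^2+|h_\times|^2$.

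The normal precesses at $60^\circ$ from the ecliptic pole, so the annual mean of $\mu^2$ is $\tfrac14\sin^2\beta+\tfrac38\cos^2\beta\ge\tfrac14$. The signal power divided by its annual mean, $w(t)$, thus obeys

$$
0\le w(t)\le4\tag{7}
$$

for every sky position and polarization.

## III. Sensitivity of all-sky continuous-wave searches

### A. Limitations of the semi-coherent search

The 95% threshold of Ref. [4] is $h_0=12.81\sqrt{S_n}\,(T_{\rm FFT}T)^{-1/4}$, with $T_{\rm FFT}=1$ day. This equals $8.15\times10^{-27}$ at 1 Hz. By Eq. (4), it corresponds to

$$
\rho_{\rm FH}=\tfrac25\,(12.81)\,(T/T_{\rm FFT})^{1/4}=22.4.\tag{8}
$$

Longer segments help slowly. According to Ref. [4], $10^7$ core-hours allow $T_{\rm FFT}=1.5$ days, which lowers Eq. (8) by only 10%.

### B. A fully coherent search

We use seven time intervals: the four quarters, the two halves and the whole year. On each interval, we define the distance between two phase models as the standard deviation in time of their difference.

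For each interval, Appendix A divides the parameter space into cells with one template each. The squared distance from a signal to the template of its cell is at most

$$
m=0.0324\ \ \text{(quarters and halves)},\qquad m=0.01\ \ \text{(year)}.\tag{9}
$$

The detection statistic is the usual $2\mathcal F$ [16], the squared norm of the projection of the whitened data onto a template's four amplitude components. In noise,

$$
p(y)\equiv P(2\mathcal F>y)=(1+y/2)\,e^{-y/2}.\tag{10}
$$

The search has three steps.

1. Evaluate all quarter-year templates, and keep those with $2\mathcal F>24$.
2. Evaluate a half-year template if its cell meets a kept cell from either of its quarters. Keep it if $2\mathcal F>48$.
3. Evaluate a full-year template if its cell meets a kept half-year cell. Report it if $2\mathcal F>124$.

There are at most $10^{23}$ full-year templates. The expected number of reports in noise, and hence the false-alarm probability of the entire search, is at most $10^{23}p(124)<0.008$. Appendix A shows that the expected number of evaluations in noise is below $7\times10^{17}$.

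We now bound the probability of losing a signal $h$. The difficulty is that its SNR is shared unequally among the intervals, and the stages use overlapping data with different templates. We handle both by considering partitions of the year.

On each interval $X$, consider the template whose cell contains the signal. Let $2\mathcal F_X$ be its statistic, whether or not the search evaluates it, and let $\Delta_X(t)$ be its phase error with the mean removed. Take any partition $\mathcal P$ of the year into some of the seven intervals. Let $v$ be the signal with its phase shifted by $\Delta=\Delta_X$ on each $X\in\mathcal P$.

In the noise-weighted inner product, $(v|v)=\rho^2$. Writing $\langle\cdot\rangle$ for the annual mean, Eqs. (7) and (9) give

$$
(v|h)=\rho^2\langle w\cos\Delta\rangle\ge\rho^2\left(1-\tfrac12\langle w\Delta^2\rangle\right)\ge\rho^2(1-2m).\tag{11}
$$

The restriction $v_X$ of $v$ to $X$ lies in the four-dimensional space of that interval's template. For data $x$, the Cauchy–Schwarz inequality then gives

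$$
\sum_{X\in\mathcal P}2\mathcal F_X\ge\sum_{X\in\mathcal P}\frac{(x|v_X)^2}{(v_X|v_X)}\ge\frac{(x|v)^2}{\rho^2}.\tag{12}
$$

The variable $(x|v)/\rho$ is Gaussian, with unit variance and mean at least $\rho(1-2m)$. With $\Phi$ the standard normal distribution function, it follows that

$$
P\Big(\sum_{X\in\mathcal P}2\mathcal F_X\le y\Big)\le\Phi\big(\sqrt y-\rho(1-2m)\big).\tag{13}
$$

The signal's seven cells all meet, since each contains the signal. Suppose that its full-year template is never evaluated. Then, in each half, either the half-year statistic is at most 48 or both quarter-year statistics are at most 24. One of the four partitions into halves and quarters therefore has $\sum2\mathcal F_X\le96$.

The only other way to lose the signal is to fail the final threshold. Applying Eq. (13) to these five events, we obtain

$$
P_{\rm miss}\le4\,\Phi\big(\sqrt{96}-0.9352\,\rho\big)+\Phi\big(\sqrt{124}-0.98\,\rho\big).\tag{14}
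$$

At $\rho=\rho_*\equiv13.3$, the right-hand side is $4\Phi(-2.640)+\Phi(-1.898)<0.046$. Every signal with $\rho\ge\rho_*$ is thus found with probability above 95%, and

$$
h_{0,\min}^{95\%}=\frac52\rho_*\sqrt{\frac{S_n}{T}}
=4.84\times10^{-27}\left(\frac{S_n(f)}{6.70\times10^{-49}\ \mathrm{Hz^{-1}}}\right)^{1/2}.\tag{15}
$$

Throughout the range (6), the smallest detectable ellipticity is 1.68 times lower than in Ref. [4]. At fixed ellipticity, the surveyed volume is 4.8 times larger.

### C. A limit for any search

Consider any algorithm that outputs a list of phase models, with at most 0.01 expected entries in pure noise. We say that it *identifies* a signal if some entry lies at a distance of less than 1 rad from it over the year. Our search does so to within 0.1 rad. We bound all such algorithms with a standard converse argument from information theory [17].

Appendix A exhibits $M\ge2.9\times10^{17}$ signals in the range (6) whose mutual distances are at least 2 rad. One entry can identify at most one of them. If $p_i$ is the probability that pure noise produces an identification of signal $i$, then $\sum_ip_i\le0.01$. For some $i$, therefore,

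$$
p_i\le3.5\times10^{-20}<\Phi(-9.1).\tag{16}
$$

By the Neyman–Pearson lemma, an event with probability $p_i$ in noise has probability at most $\Phi(\rho+\Phi^{-1}(p_i))$ when a given signal of SNR $\rho$ is added. Reaching 95% requires

$$
\rho>9.1+1.64>10.7.\tag{17}
$$

The Neyman–Pearson bound is concave in $p_i$, so Eq. (17) also holds if 95% efficiency is required only on average over the $M$ signals. Unlimited computing power could thus lower Eq. (15) by at most 20%.

## IV. Largest population of detectable compact objects

### A. Maximum over all spin histories

Let objects be born at a constant rate $\mathcal R$ for $t_G=10^{10}$ yr. The $10^8$ objects of Ref. [4] correspond to $\mathcal R=10^{-2}\ \mathrm{yr^{-1}}$. Each object has a history $f(t),\varepsilon(t)$, drawn from an arbitrary distribution that is independent of its birth time and present position. We require only that $\varepsilon(t)\le\varepsilon_m$ and that any non-GW torque brakes the rotation.

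Let $C(d)$ be the fraction of objects within distance $d$; any bounded spatial density is allowed. Let $D(t)$ be the distance at which an object of age $t$ has SNR $\rho_*$ according to Eq. (4). As in Ref. [4], we count the objects above threshold. Their expected number is

$$
N_*=\mathcal R\,\tau,\qquad \tau=\mathbb E\int_{\text{in band},\ t\le t_G}C\big(D(t)\big)\,dt.\tag{18}
$$

Equations (2) and (4) show that being visible from far away forces an object to slow down:

$$
-\frac{\dot f}{f}\ge\frac{D^2}{q(f)},\qquad
q(f)=\frac{2GI}{5c^3}\frac{T}{\rho_*^2S_n(f)}\equiv q_0\frac{S_0}{S_n(f)}.\tag{19}
$$

Here $q_0=9.01\times10^8\,(13.3/\rho_*)^2\ \mathrm{kpc^2\,yr}$, and equality holds when there is no other torque. The cap on the ellipticity becomes

$$
D\le D_m(f)=0.221\ \mathrm{kpc}\left(\frac{\varepsilon_m}{10^{-3}}\right)\left(\frac{f}{1\ \mathrm{Hz}}\right)^2\left(\frac{13.3}{\rho_*}\right)\sqrt{\frac{S_0}{S_n(f)}}.\tag{20}
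$$

With $[z]_+=\max(z,0)$, the supremum of $\tau$ over all histories is exactly

$$
\tau_{\max}=\min_{\lambda\ge0}\mathcal L(\lambda),\qquad
\mathcal L(\lambda)=\lambda t_G+\int_{0.1\,\mathrm{Hz}}^{10\,\mathrm{Hz}}\frac{df}{f}\,q(f)\max_{0<D\le D_m(f)}\frac{[C(D)-\lambda]_+}{D^2}.\tag{21}
$$

To prove the upper bound, note that every history satisfies $\int C\,dt\le\lambda t_G+\int[C-\lambda]_+\,dt$. Times with $D=0$ contribute nothing to the last integral. At other times, Eq. (19) gives $dt\le(q/D^2)|df|/f$. Each frequency is crossed at most once, so $\tau\le\mathcal L(\lambda)$.

To see that the bound is sharp, let $\lambda$ minimize the convex function $\mathcal L$, and start an object at 10 Hz. At each frequency, consider the maximum of $[C(D)-\lambda]/D^2$.

- If it is positive, choose $\varepsilon$ so that $D$ is a maximizer, and apply no other torque. The object spends a time $q/D^2$ per unit $\ln f$.
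- If it is negative, let a strong torque carry the object through in an arbitrarily short time.
- If it is zero, allow either choice.

The one-sided derivatives of a maximum of linear functions are the extreme slopes among the maximizers. The fastest and slowest of these histories therefore last $t_G-\mathcal L'(\lambda^+)$ and $t_G-\mathcal L'(\lambda^-)$, respectively.

If $\lambda>0$, these two durations bracket $t_G$, and switching between the two histories at a suitable frequency gives a duration of exactly $t_G$. If $\lambda=0$, the fastest history lasts at most $t_G$. In both cases every inequality in the upper bound becomes an equality, which proves Eq. (21).

### B. Application to the Galaxy

We use the Galaxy of Refs. [4, 7]. It is a Gaussian disk of width $\sigma_r=5$ kpc and exponential scale height $z_0$, seen from a radius $R_e=8.25$ kpc. Appendix B shows that

$$
\kappa\,(d^2-2z_0^2)\le C(d)\le1.10\,\kappa d^2,\qquad \kappa=5.127\times10^{-3}\ \mathrm{kpc^{-2}}.\tag{22}
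$$

The upper bound holds for all $d$, and the lower bound for $d\le R_e$.

Let $f_1$ be the frequency at age $t_G$ of a gravitar with ellipticity $\varepsilon_m$ born at 10 Hz, or 0.1 Hz if that is larger. For $\varepsilon_m\ge10^{-4}$, Eq. (2) gives the former as $0.824\ \mathrm{Hz}\,(10^{-3}/\varepsilon_m)^{1/2}$. This value holds to about 0.1% for any birth frequency of 10 Hz or more. Let $f_2$ be the frequency at which $D_m=R_e$, or 10 Hz if that is smaller. Then

$$
\kappa\left[q_0J(f_1,f_2)-2z_0^2t_G\right]\le\tau_{\rm grav}\le\tau_{\max}\le1.10\,\kappa q_0J(f_1,10\ \mathrm{Hz}),\tag{23}
$$

where $\tau_{\rm grav}$ refers to gravitars and $J(f_1,f_2)=\int_{f_1}^{f_2}(S_0/S_n)\,df/f$.

The lower bound follows by inserting Eq. (22) into Eq. (18), with $D^2dt=q\,|df|/f$. The gravitars it counts have $|\dot f|\le fR_e^2/q<7\times10^{-14}$ Hz/s, so our search covers them.

For the upper bound, replace $C$ by $1.10\kappa D^2$ in Eq. (21), which places the maximum at $D_m$. Choose $\lambda=1.10\kappa D_m(f_1)^2$. The terms in $\lambda$ cancel, because $\int_{f_1}^{10\,\mathrm{Hz}}(q/D_m^2)\,df/f=t_G$. If $f_1=0.1$ Hz, choose $\lambda=0$ instead.

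To evaluate $J$, set $a=(f/f_p)^2$ and $b=(f_a/f)^4$. The integrand $1/(1+a+b)$ exceeds $1/(1+a)+1/(1+b)-1$ by an amount between 0 and $2ab/(1+b)$. Hence

$$
J(f_1,f_2)=\ln\frac{f_2}{f_1}-\frac12\ln\frac{1+a_2}{1+a_1}-\frac14\ln\frac{1+b_1}{1+b_2}+e,\qquad0\le e<0.003.\tag{24}
$$

**Table I.** Bounds on $\tau=N_*/\mathcal R$, in Myr. The lower bounds are for gravitars with $z_0=0.1$ kpc. The upper bounds hold for all histories and all $z_0$, and those in the last row hold for any ellipticity.

| $\varepsilon_m$ | $f_1$ (Hz) | $f_2$ (Hz) | Our search, at least | Our search, at most | Search of Ref. [4], at most |
|---|---|---|---|---|---|
| $10^{-4}$ | 2.60 | 10 | 3.0 | 4.5 | 1.6 |
| $10^{-3}$ | 0.824 | 7.24 | 7.4 | 10.1 | 3.6 |
| $10^{-2}$ | 0.261 | 1.97 | 7.0 | 14.7 | 5.2 |
| $10^{-1}$ | 0.1 | 0.62 | 2.4 | 15.3 | 5.4 |

Table I shows that a steadily born population cannot reach the upper end of the earlier forecast. With $10^8$ objects, the search of Ref. [4] reaches at most $3.6\times10^4$ of them at $\varepsilon\le10^{-3}$, and at most $5.4\times10^4$ at any ellipticity. A count of $10^6$ would need $\mathcal R>0.18\ \mathrm{yr^{-1}}$, about ten times the Galactic core-collapse rate [18].

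Magnetic braking lowers the ceiling further. For $\varepsilon_m=10^{-3}$ and a constant $10^{12}$ G dipole, with $P\dot P=9.8\times10^{-16}$ s, GWs supply at most a fraction $f^2/(f^2+142\ \mathrm{Hz^2})$ of the torque. Including this factor in the $\lambda=0$ bound replaces $J$ by at most 0.16, and gives $\tau<0.82$ Myr for our search.

The table also quantifies the gain from coherence. For a thin disk at $\varepsilon=10^{-3}$, gravitars attain at least 73% of the maximum over all histories. With our search, they yield twice as many sources as any history with that ellipticity cap could yield in the semi-coherent search.

A null result would be informative as well. For Poisson births, it implies $0.95\,\mathcal R\tau<3.0$ at 95% confidence. For thin-disk gravitars born above 10 Hz with $\varepsilon=10^{-3}$ or $10^{-2}$, this gives

$$
\mathcal R<5\times10^{-7}\ \mathrm{yr^{-1}},\tag{25}
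$$

or fewer than 5000 such objects in the Galaxy. At $\varepsilon=10^{-3}$, the limit weakens to $3\times10^{-6}$ and $5\times10^{-6}\ \mathrm{yr^{-1}}$ for $z_0=2$ and 4 kpc (Appendix B). By comparison, such a gravitar spends at most $2.9\times10^4$ yr above 20 Hz. No Galactic search confined to that band can exclude rates below $10^{-4}\ \mathrm{yr^{-1}}$.

## V. Limits on the stochastic GW background

The same population produces a background, which is both a signal and a source of noise. Energy conservation bounds it, as in the cosmological case [19]. Each object contributes a mean-square response $2h_0^2/25$, and Eq. (2) gives $(h_0d)^2dt\le(5GI/2c^3)|df|/f$. Summing over the population, we find

$$
S_{\rm gal}(f)\le\frac{GI}{5c^3}\frac{\mathcal R\,\overline{d^{-2}}}{f}
<1.2\times10^{-48}\ \mathrm{Hz^{-1}}\left(\frac{\mathcal R}{10^{-2}\ \mathrm{yr^{-1}}}\right)\left(\frac{1\ \mathrm{Hz}}{f}\right).\tag{26}
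$$

Here we used the population average $\overline{d^{-2}}<0.07\ \mathrm{kpc^{-2}}$, valid for $z_0\ge0.1$ kpc (Appendix B).

It follows that $S_{\rm gal}/S_n<3.6\,\mathcal R/(10^{-2}\ \mathrm{yr^{-1}})$ throughout the band. This is below 1% for $\mathcal R<2\times10^{-5}\ \mathrm{yr^{-1}}$, so the gravitars' own background does not affect Eq. (25). If most neutron stars were gravitars, it could exceed the instrumental noise. The upper bounds in Table I would still hold, but the lower bounds would have to be recomputed with the added noise.

For a weak, stationary background and perfectly known instrumental noise, the optimal excess-power SNR obeys $\rho_{\rm bg}^2\le T\int(S_{\rm gal}/S_n)^2df$. Using $\int_0^\infty f^{-2}[1+(f_a/f)^4]^{-2}df=3\pi\sqrt2/(16f_a)$, we obtain

$$
\rho_{\rm bg}<\mathcal R\times1.8\ \mathrm{Myr}\tag{27}
$$

for any ellipticity. The criterion $\rho_{\rm bg}=2$ of Ref. [4] thus requires $\mathcal R>1.1\times10^{-6}\ \mathrm{yr^{-1}}$. At that rate, either population of Eq. (25) already has more than seven expected sources above our threshold.

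## VI. Conclusions

We have bounded from both sides what a one-year all-sky search with DECIGO can achieve. First, a fully coherent search lowers the detectable ellipticity by a factor of 1.68 relative to the previous forecast. Second, no search that recovers the signal phase can improve on it by more than 20%. Third, Eq. (21) gives the largest detectable population over all ellipticity histories and braking torques, and it lies well below the top of the earlier range. Fourth, DECIGO can nevertheless test for highly deformed objects that make up only about one in $10^4$ neutron-star births, if they lie in a thin disk and are braked mainly by GWs.

Our guarantees apply to isolated sources without glitches or timing noise, observed by one constellation in Gaussian noise. The population bounds assume a steady birth rate and positions independent of age. The cost bound counts filter evaluations, and we have not benchmarked an implementation. Extending the search to binaries and to several years of data remains open.

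## Appendix A: Template banks and computational costs

Consider an interval of length $L$, with rescaled time $\xi\in[-1,1]$ and $\theta=\pi L/T$. Up to a constant, Eq. (5) reads

$$
\phi=a_1\xi+a_2\xi^2+A\cos\theta\xi+B\sin\theta\xi,\tag{A1}
$$

where $a_1=\pi fL$ (with $f$ taken at the midpoint), $a_2=\pi\dot fL^2/4$ and $A^2+B^2\le K^2$. The phase is linear in these parameters, so our distance is Euclidean, as in flat-metric template banks [20].

We remove the means and orthogonalize in the order $\xi$, $\cos\theta\xi$, $\sin\theta\xi$, $\xi^2$. In terms of spherical Bessel functions $j_k(\theta)$, the squared norms are

$$
\begin{aligned}
n_1^2&=\frac13, & n_A^2&=\frac12+\frac{\sin2\theta}{4\theta}-j_0^2,\\
n_B^2&=\frac12-\frac{\sin2\theta}{4\theta}-3j_1^2,\qquad & n_2^2&=\frac4{45}-\frac{4j_2^2}{9n_A^2}.
\end{aligned}\tag{A2}
$$

In the resulting orthonormal coordinates, the fourth coordinate is $n_2a_2$ and has range $\ell=\pi n_2L^2|\dot f|_{\max}/4$. At fixed $a_2$, the other three fill a volume

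$$
V=\pi L\,n_1n_An_B\int\pi K^2df,\qquad \int\pi K^2df=1.029\times10^{10}\ \mathrm{Hz}.\tag{A3}
$$

We tile this space with cubes of side $\delta$ and place a template at each center. The squared distance to the center is at most $\delta^2$. For quarters, one layer covers the fourth coordinate, and the bound improves to $(3\delta^2+\ell^2)/4<0.032$. With the steps in Table II, this gives Eq. (9).

The two ecliptic hemispheres share phase models but not antenna patterns, so each interval has $2V\delta^{-3}\lceil\ell/\delta\rceil$ templates. Cubes on the rim enlarge $K$ by less than 100, which adds at most about 1%. The last column of Table II includes them.

**Table II.** Template banks for each interval length.

| $L$ | $n_A$ | $n_B$ | $n_2$ | $V$ | $\ell$ | $\delta$ | Templates, at most |
|---|---|---|---|---|---|---|---|
| $T/4$ | 0.0880 | 0.0118 | 0.00398 | $1.53\times10^{14}$ | 0.078 | 0.20 | $4.0\times10^{16}$ |
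| $T/2$ | 0.3078 | 0.0850 | 0.0167 | $7.71\times10^{15}$ | 1.31 | 0.18 | $2.2\times10^{19}$ |
| $T$ | 0.7071 | 0.4428 | 0.0822 | $1.85\times10^{17}$ | 25.7 | 0.10 | $1.0\times10^{23}$ |

A cell has diameter at most $2\delta$. Restricting a function to half of its interval increases its standard deviation by at most a factor of $\sqrt2$.

Measured on either of its quarters, a half-year cell therefore has diameter at most $0.51<3\times0.20$. It meets at most $4^3=64$ cells of that quarter. Measured on either half, a full-year cell has diameter at most $0.29<2\times0.18$, so it meets at most $3^4=81$ cells of that half.

Equation (10) gives $p(24)<8.0\times10^{-5}$ and $p(48)<9.5\times10^{-10}$. By the union bound, the expected number of evaluations in noise is at most

$$
4\,(4.0\times10^{16})+2\,(2.2\times10^{19})(128)\,p(24)+10^{23}(162)\,p(48)<6.3\times10^{17}.\tag{A4}
$$

This is more than $10^5$ times smaller than the full-year bank. It is also below the $1.8\times10^{18}$ year-long templates proposed in Ref. [8] for a single sky position with the Einstein Telescope. As an illustration only, $10^{-7}$ s per evaluation would give $2\times10^7$ core-hours, about twice the budget considered in Ref. [4]. Stopping at 5 Hz would divide the count by about eight.

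Finally, for Sec. III C we take a cubic lattice of spacing 2 in the full-year coordinates. It has 13 layers within $\ell=25.7$. Each layer contains $V/8$ points, up to a rim correction below 1%, so $M\ge2.9\times10^{17}$.

## Appendix B: Galactic distance distribution

Integrating the disk density over rings centered on the Sun gives

$$
C(d)=\kappa d^2\int_0^12u\,g(ud)\left[1-e^{-d\sqrt{1-u^2}/z_0}\right]du,\tag{B1}
$$

where $\kappa=e^{-R_e^2/2\sigma_r^2}/(2\sigma_r^2)$ and $g(r)=e^{-r^2/2\sigma_r^2}I_0(R_er/\sigma_r^2)$.

With $y=r^2/2\sigma_r^2$, we have $g=e^{-y}\sum_k(1.36125\,y)^k/(k!)^2$. The product formula for $I_0$ shows that $\ln g$ is concave in $y$. At $y=0.5$, $0.6$ and $0.7$, the series gives $g=1.0951$, $1.0973$ and $1.0952$, so concavity implies $g<1.10$ everywhere. Since $g(0)=1$ and $g(R_e)=1.002$, it also implies $g\ge1$ for $r\le R_e$.

For $g=1$, the integral in Eq. (B1) equals $\varphi(d/z_0)$, where

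$$
\varphi(s)=1-\frac{2}{s^2}\left[1-(1+s)e^{-s}\right].\tag{B2}
$$

This function is increasing and satisfies $1-2/s^2\le\varphi(s)\le\min(1,2s/3)$. Equation (22) follows.

For thick disks at $\varepsilon=10^{-3}$, we keep only the part of the history with $2\ \mathrm{kpc}\le D\le R_e$. It spans 3.14–7.24 Hz, for which $J=0.58$. Hence $\tau_{\rm grav}\ge0.58\,\kappa q_0\,\varphi(2\ \mathrm{kpc}/z_0)$, which exceeds 1.2 Myr for $z_0=2$ kpc and 0.7 Myr for $z_0=4$ kpc.

Lastly, we insert $C\le\min[1,\,1.10\kappa d^2\min(1,2d/3z_0)]$ into $\overline{d^{-2}}=2\int_0^\infty C(r)\,r^{-3}dr$. For $z_0=0.1$ kpc this gives

$$
\overline{d^{-2}}\le1.10\,\kappa\left[3+2\ln\frac{(1.10\,\kappa)^{-1/2}}{1.5\,z_0}\right]<0.07\ \mathrm{kpc^{-2}},\tag{B3}
$$

and thicker disks give smaller values.
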